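\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[shortlabels]{enumitem}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\su}{\mathsf{u}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\yin}{y_{\mathrm{in}}}
\newcommand{\lout}{\ell_{\mathrm{out}}}
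\newcommand{\kin}{k_{\mathrm{in}}}
\newcommand{\kout}{k_{\mathrm{out}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\spr}{spr}
\DeclareMathOperator{\Ad}{Ad}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem*{hypo}{Assumption}
\numberwithin{equation}{section}

\title{\textbf{Repeated Interaction Quantum Systems\\ with Interacting Reservoirs}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{small}
\noindent{\bf Abstract.} A finite quantum system is coupled, one site after the other, to a quantum spin system. The couplings are fixed or drawn by a Markov chain. The probes interact with each other and keep evolving under their own Hamiltonian, which need not be solvable. We assume that the small system moves faster than the Lieb--Robinson velocity. We prove that a steady state exists, in any dimension and for any invariant state of the reservoir. For thermal spin chains, at all temperatures and coupling strengths, we construct a quasi-compact transfer operator. It shows that the large time cumulant generating function of the heat exchanges exists everywhere and that, for almost every coupling, relaxation is exponential and a central limit theorem holds. If collisions can be missed and a finite dimensional primitivity condition holds, we obtain a full large deviation principle, a global fluctuation theorem and a criterion for strictly positive entropy production.
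\end{small}

\tableofcontents

\section{Introduction}

\subsection*{Ideal and Interacting Reservoirs}

In a repeated interaction system, a small system $\cS$ meets a sequence of probes, each of them once (see \cite{BJM14} for a review). Bougron, Joye and Pillet \cite{BJP22} let a Markov chain select the successive interactions. For these Markovian Repeated Interaction Systems (MRIS) they prove an ergodic theorem, a large deviation principle and a fluctuation theorem for the heat exchanges, and linear response formulas. This extends the periodic and i.i.d.\ cases of \cite{BB20}. More general classical driving processes are studied in \cite{MS19,RS24}.

In all these works the reservoirs are ideal: once the classical noise is fixed, the probes are independent and do not interact with each other. Entangled probes have been treated for quasi-free fermions \cite{HJ17,AJR21}, and as inputs of memory channels \cite{KW05}, where they have no dynamics of their own.

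The same restriction runs through the theory of Hamiltonian open systems. The steady states and fluctuation theorems of \cite{JP02,DR09,BBJ24} concern free Bose or Fermi gases at small coupling; see the recent review \cite{BBJ26}. Ruelle \cite{Rue01} set up the problem for reservoirs which are general quantum spin systems. There the steady states are only defined as limit points of time averages, and the scattering approach of \cite{Rue00} rests on dynamical hypotheses which are hard to check.

This article develops the thermodynamics of MRIS whose reservoirs are general interacting spin systems. The probes are the lattice sites. They are correlated before they meet $\cS$, and the disturbance left by a collision spreads under the true dynamics of the reservoir and affects later collisions. Our standing assumption is that $\cS$ moves faster than the Lieb--Robinson velocity. The role of this threshold for moving defects was pointed out in the physics literature by Bastianello and De Luca \cite{BD18}. The assumption involves neither the temperatures, nor the size of $\cS$, nor the strength of the coupling. We obtain the following results.
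\begin{itemize}
\item In any dimension, and for any invariant state of the reservoir, the time averages converge to a steady state (Theorem~\ref{thm:ergo}).
\item For thermal spin chains and {\sl every} coupling, the cumulant generating function of the heat exchanges exists for {\sl all} values of its argument. Under time-reversal invariance it has the Gallavotti--Cohen symmetry (Theorems~\ref{thm:cgf} and~\ref{thm:FT}).
\item For almost every coupling, the steady state of these chains is unique and exponentially attracting, and the heat exchanges obey a central limit theorem (Theorems~\ref{thm:relax} and~\ref{thm:limits}).
\item Suppose that the Markov chain has a state in which no collision occurs, and that single collisions act primitively on $\cS$. Then the generating function is analytic everywhere and the full large deviation principle holds (Theorem~\ref{thm:limits}). We also characterize the vanishing of entropy production and derive the Onsager relations (Proposition~\ref{prop:ep}).
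\end{itemize}
The first three items include the case of a single time-periodic Hamiltonian, without any noise. To our knowledge, none of these statements was available for general non-integrable reservoirs.

\medskip\noindent{\bf Remark.} Two questions remain open. We say nothing about speeds below the Lieb--Robinson velocity. Moreover, when collisions cannot be missed, we do not exclude kinks of the generating function away from the origin. The large deviation lower bound is then proved only at the points described in Theorem~\ref{thm:cgf}.

\subsection*{A Two-Sided Transfer Operator}

The analysis of \cite{BJP22} rests on a Feynman--Kac generator, which is a finite matrix. With interacting probes no finite dimensional reduction exists. Araki's transfer operator for spin chains \cite{Ara69}, developed further in \cite{Mat01,Oga10}, acts on the observables of a half chain and traces out one site per step. It does not apply directly either, because a probe left behind by $\cS$ still interacts with the others and cannot be traced out.

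We therefore keep both halves of the chain. Our transfer operator $\TT$ acts on objects which behave like states on the outgoing half and like observables on the incoming half. Their norm is weak in the first direction and strong in the second, in analogy with the anisotropic spaces of hyperbolic dynamics \cite{BKL02,BT07}. The central result, Proposition~\ref{prop:qc}, is the estimate
$$
\spr_{\rm ess}(\TT)\le\e^{v\tau-1}\spr(\TT),
$$
where $v$ is the Lieb--Robinson velocity and $1/\tau$ the speed of $\cS$. Imaginary time evolutions produce very large constants at low temperature or far in the large deviation regime. The estimate shows that they do not affect the ratio of the two spectral radii.

\subsection*{Organization of the Paper}

Section~\ref{sec:model} describes the model and the assumptions. Section~\ref{sec:steady} contains the results on steady states, and Section~\ref{sec:thermo} those on fluctuations and linear response. The ergodic theorem is proved where it is stated. All other proofs are in Section~\ref{sec:proofs}.

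\section{MRIS with Interacting Reservoirs}\label{sec:model}

\subsection{Notations and Conventions}

The small system has a finite dimensional Hilbert space $\cH_\cS$. Each site of $\ZZ^d$ carries a probe with Hilbert space $\cH_\cE$, where $2\le\dim\cH_\cE<\infty$. For $X\subset\ZZ^d$, $\cA_X$ is the $C^\ast$-algebra of the probes in $X$ and $\cO_X=\cB(\cH_\cS)\otimes\cA_X$. We omit the subscript when $X=\ZZ^d$. Elements of $\cO_X$ with $X$ finite are called local. The translation by the first basis vector $e_1$ is denoted by $\sigma$. It acts trivially on $\cB(\cH_\cS)$.

The reservoir has a translation invariant, finite range Hamiltonian $H$. An expression such as $\e^{\ii tH}A\e^{-\ii tH}$ stands for the limit of the same expression with $H$ restricted to a box $\Lambda\uparrow\ZZ^d$. We write $\spr$ and $\spr_{\rm ess}$ for the spectral radius and the essential spectral radius. A completely positive map on $\cB(\cH_\cS)$ is {\sl primitive} if one of its powers sends every non-zero non-negative matrix to a positive definite one.

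\subsection{The Dynamics}

Let $(\omega_n)_{n\ge1}$ be a Markov chain on a finite set $\Omega$, with initial law $\pi$ and transition matrix $P$. The case $|\Omega|=1$ is allowed. Fix $\tau>0$, a finite non-empty set $X_0\subset\ZZ^d$ and self-adjoint couplings $V_\omega\in\cO_{X_0}$, which include the Hamiltonian of $\cS$. During the $n^{\rm th}$ time interval of length $\tau$, the total Hamiltonian is
$$
H+\sigma^{n-1}(V_{\omega_n}).
$$
In the frame moving with $\cS$, one step of the free and of the coupled evolution are the automorphisms
$$
\gamma(A)=\e^{\ii\tau H}\sigma(A)\e^{-\ii\tau H},\qquad
\gamma_\omega(A)=W_\omega^\ast\gamma(A)W_\omega,\qquad W_\omega=\e^{\ii\tau H}\e^{-\ii\tau(H+V_\omega)}.
$$
Thus $\gamma_{\omega_1}\cdots\gamma_{\omega_n}(A)=U_n^\ast\gamma^n(A)U_n$, with
$$
U_n=\gamma^{n-1}(W_{\omega_n})\cdots\gamma(W_{\omega_2})W_{\omega_1}.
$$
The initial state is $\rho\otimes\varphi$, where $\rho$ is a density matrix on $\cH_\cS$ and $\varphi$ a state of $\cA$. As in \cite{BJP22}, an {\sl extended observable} is a map $A:\Omega\to\cO$, and the {\sl extended state} at time $n$ is
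$$
R_n(A)=\EE\left[(\rho\otimes\varphi)\big(\gamma_{\omega_1}\cdots\gamma_{\omega_n}(A(\omega_{n+1}))\big)\right].
$$

By the Lieb--Robinson bound \cite{LR72}, there are $\mu>0$ and $v\ge0$ such that, for every local $A$, all $t\in\RR$ and $r\ge0$,
\begin{equation}\label{eq:LR}
\operatorname{dist}\left(\e^{\ii tH}A\e^{-\ii tH},\cO_{\{|x|\le r\}}\right)\le C_A\,\e^{-\mu(r-v|t|)}.
\end{equation}

\begin{hypo}[{\bf SUP}]
The motion is supersonic: \eqref{eq:LR} holds with $v\tau<1$.
\end{hypo}

\subsection{Thermal Spin Chains}

Except in Theorem~\ref{thm:ergo}, the reservoirs are $M$ parallel chains, each in thermal equilibrium.

\begin{hypo}[{\bf KMS}]
One has $d=1$, $X_0=\{1,\ldots,m_0\}$, $\cH_\cE=\cH_1\otimes\cdots\otimes\cH_M$ and $H=H_1+\cdots+H_M$. The Hamiltonian $H_j=\sum_x(f_{j,x}+g_{j,x})$ is translation invariant and acts on the factors $\cH_j$, with $f_{j,x}$ supported on $\{x\}$ and $g_{j,x}$ on $\{x,x+1\}$. With $\bH=(H_1,\ldots,H_M)$, $\varphi$ is the Gibbs state with weight $\e^{-\beta\cdot\bH}$ for some $\beta\in\RR^M$. Finally, with $g=\sum_jg_{j,0}$,
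$$
v\tau<1,\qquad v=2\e\|g\|.
$$
\end{hypo}

This $v$ is admissible in \eqref{eq:LR} (see the proof of Lemma~\ref{lem:LR}), so (KMS) implies (SUP). Any finite range chain has the above form when blocks of sites are taken as probes. The reservoirs of \cite{BJP22} correspond to $g_{j,x}=0$.

For $b>1$ let $N_b(A)=\inf\sum_{r\ge0}b^r\|A_r\|$, the infimum being over all decompositions $A=\sum_rA_r$ with $A_r\in\cO_{[-r,r]}$. These norms are submultiplicative. Let $\cF$ be the Fr\'echet algebra on which they are all finite. We use two classical results of Araki.

\begin{enumerate}[(A1)]
\item Let $K$ be a complex linear combination of the $H_j$, or of their restrictions to two complementary half-lines. For $A\in\cF$ and $B$ local, the finite volume versions of $\e^KA\e^{-K}$, of $\e^{K+B}\e^{-K}$ and of its inverse converge in $\cF$. The convergence is locally uniform in $B$ and in the coefficients of $K$, so the limits are entire functions of these parameters. The finite volume maps $A\mapsto\e^KA\e^{-K}$ are equicontinuous on $\cF$. This is the complex time locality estimate of \cite[Theorem~4.2]{Ara69}, combined with the Dyson expansion.
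\item The finite volume Gibbs states of $\beta\cdot\bH$ converge on $\ZZ$, on $\{x\le0\}$ and on $\{x\ge1\}$ to the unique KMS states $\varphi$, $\varphi_-$ and $\varphi_+$ \cite{Ara69,Ara75}. Being KMS states of simple algebras, they are faithful. Being a factor state, $\varphi$ satisfies $\varphi(AB)-\varphi(A)\varphi(B)\to0$ as $r\to\infty$ for each $A\in\cA$, uniformly for $B$ in the unit ball of $\cA_{[r,\infty[}$ \cite{BR}.
\end{enumerate}

By (SUP), the distance from $\gamma^n(A)$ to $\cA_{[r,\infty[}$ tends to zero for every $r$ and $A\in\cA$. Since $\varphi\circ\gamma=\varphi$, (A2) gives
\begin{equation}\label{eq:cluster}
\lim_{n\to\infty}\varphi(B'\gamma^n(A)B)=\varphi(A)\varphi(B'B),\qquad A,B,B'\in\cA.
\end{equation}

\subsection{Missed Collisions and Primitivity}

A single collision with the undisturbed reservoirs defines a quantum channel $\cL_\omega$ on $\cS$ through $\tr(X\cL_\omega\rho)=(\rho\otimes\varphi)(W_\omega^\ast XW_\omega)$. The reduced dynamics of $\cS$ is {\sl not} a product of these channels. They nevertheless suffice to state an explicit ergodicity condition.

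\begin{hypo}[{\bf IDLE}]
$P$ is irreducible, and there is $\circ\in\Omega$ such that $V_\circ\in\cB(\cH_\cS)$, $P_{\circ\circ}>0$, and the map $\sum_{\omega}P_{\circ\omega}P_{\omega\circ}\cL_\omega$ is primitive.
\end{hypo}

In the state $\circ$ the system misses its probe. This may happen with arbitrarily small probability. We shall see in the proof of Proposition~\ref{prop:idle} that (IDLE) does not depend on $\beta$.

\section{Main Results on Steady States}\label{sec:steady}

\subsection{An Ergodic Theorem}

Our first result holds in any dimension. It covers translation invariant ground states, critical states and low temperature phases.

\begin{theo}\label{thm:ergo}
Assume {\rm(SUP)} and $\varphi\circ\gamma=\varphi$. For all $\rho$, $\pi$, $P$ and $(V_\omega)$, the limit
$$
R_+(A)=\lim_{N\to\infty}\frac1N\sum_{n=0}^{N-1}R_n(A)
$$
exists for every extended observable $A$.
\end{theo}

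\begin{proof}
We may suppose that the $A(\omega)$ are local and of norm at most $1$. Fix $c$ with $v\tau<c<1$ and set $K_l=\bigcup_{t\ge0}\{x\mid|x-te_1|\le l+ct\}$. Since $c<1$, the set $K_l\cap(-K_l)$ is finite.

The unitary $\gamma^k(W_\omega)$ is the propagator generated by $\e^{\ii tH}\sigma^k(V_\omega)\e^{-\ii tH}$ for $k\tau\le t\le(k+1)\tau$. By \eqref{eq:LR}, it lies within $C\e^{-\mu(l+(c-v\tau)|k|)}$ of a unitary of $\cO_{K_l}$ if $k\ge0$, and of $\cO_{-K_l}$ if $k<0$. These errors are summable in $k$. The same bound applies to the distance from $\gamma^k(A(\omega))$ to $\cO_{K_l}$ for $k\ge0$.

The state $\psi=\rho\otimes\varphi$ is $\gamma$-invariant, so $R_{n+m}(A)=\EE[\psi(B_n^\ast A_mB_n)]$ with
$$
B_n=\gamma^{-1}(W_{\omega_n})\cdots\gamma^{-n}(W_{\omega_1}),\qquad
A_m=\gamma_{\omega_{n+1}}\cdots\gamma_{\omega_{n+m}}(A(\omega_{n+m+1})).
$$
Let $\epsilon>0$. For $l$ large we can replace $B_n$ by a unitary $B_n'\in\cO_{-K_l}$, and $A_m$ by a contraction $A_m'\in\cO_{K_l}$, with total error at most $\epsilon$ for all $n$ and $m$. Write $A_m'=\sum_ab_a\otimes Y_{m,a}$, where $(b_a)$ is a basis of $\cO_{K_l\cap(-K_l)}$ and $Y_{m,a}\in\cA_{K_l\setminus(-K_l)}$. The $Y_{m,a}$ are uniformly bounded and commute with $B_n'$. By the Markov property, $R_{n+m}(A)$ is within $\epsilon$ of
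$$
\sum_{\omega,a}\psi\Big(\EE\big[1_{\{\omega_{n+1}=\omega\}}B_n'^\ast b_aB_n'\big]\;\EE\big[Y_{m,a}\,\big|\,\omega_{n+1}=\omega\big]\Big).
$$
The first factor does not depend on $m$, and the second does not depend on $n$. Hence
$$
|R_{n+m}(A)-\langle\xi_n,\eta_m\rangle|\le\epsilon
$$
for two bounded sequences in a finite sum of copies of the GNS space of $\psi$.

We conclude by a double limit argument in the manner of \cite{Gro52}. Suppose that the Ces\`aro means of $R_n(A)$ tend to $a$ along one subsequence and to $a'$ along another. Let $\xi$ be a weak limit point of the means of $(\xi_n)$ along the first, and $\eta$ one of the means of $(\eta_m)$ along the second. Averaging over $n$ gives $|a-\langle\xi,\eta_m\rangle|\le\epsilon$ for all $m$, and hence $|a-\langle\xi,\eta\rangle|\le\epsilon$. Averaging in the other order gives $|a'-\langle\xi,\eta\rangle|\le\epsilon$. As $\epsilon$ is arbitrary, $a=a'$.
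\end{proof}

\subsection{Exponential Relaxation}

We call the MRIS {\sl mixing} if $R_+$ does not depend on $\rho$ and $\pi$, and there is $\delta<1$ such that $R_n(A)=R_+(A)+O(\delta^n)$ for all $A:\Omega\to\cF$.

\begin{theo}\label{thm:relax}
Assume {\rm(KMS)}.
\begin{enumerate}[(i)]
\item For any couplings there are a finite subset $\mathcal Z$ of the unit circle, linear functionals $R^\zeta$ and $\delta<1$ such that $R_n(A)=\sum_{\zeta\in\mathcal Z}\zeta^nR^\zeta(A)+O(\delta^n)$ for all $A:\Omega\to\cF$.
\item Under {\rm(IDLE)}, the MRIS is mixing.
\item Let $P$ be primitive, for instance $|\Omega|=1$. For any given $\bH$ and $\beta$, the MRIS is mixing for all $(V_\omega)_{\omega\in\Omega}$ outside a closed set of Lebesgue measure zero.
\end{enumerate}
\end{theo}

\section{Entropic Fluctuations and Linear Response}\label{sec:thermo}

Assumption (KMS) is in force from now on.

\subsection{Full Statistics of Heat}

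In a finite volume, measure the commuting energies $H_1,\ldots,H_M$ at times $0$ and $n\tau$. Let $Q_n\in\RR^M$ be the second outcome minus the first. As in \cite{BJP22}, its law includes the average over the Markov chain. For a function $G$ of $\alpha\in\CC^M$ we set $G^\sharp(\alpha)=G(\bar\alpha)^\ast$. Since the initial state commutes with the $H_j$, the Laplace transform of this law is
\begin{equation}\label{eq:Zn}
Z_n(\alpha)=\EE\big[\e^{-\alpha\cdot Q_n}\big]=\EE\big[(\rho\otimes\varphi)(G_n^\sharp G_n)\big],\qquad
G_n=\e^{-\alpha\cdot\bH/2}U_n\e^{\alpha\cdot\bH/2}.
\end{equation}
By (A1) and (A2), it converges to an entire function in the thermodynamic limit. This defines the law of $Q_n$ for infinite reservoirs. Differentiating at $\alpha=0$ gives
\begin{equation}\label{eq:mean}
\EE[Q_n]=\sum_{m=0}^{n-1}R_m(J),\qquad J(\omega)=W_\omega^\ast\bH W_\omega-\bH\in\cF^M.
\end{equation}

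The next result needs no ergodicity assumption.

\begin{theo}\label{thm:cgf}
Let $\rho$ and $\pi$ be faithful. For any $P$, any couplings and all $\alpha\in\RR^M$, the limit
$$
e(\alpha)=\lim_{n\to\infty}\frac1n\log Z_n(\alpha)
$$
exists, is finite, and does not depend on $\rho$ and $\pi$. Consequently, $Q_n/n$ satisfies the large deviation upper bound with the good rate function
$$
I(q)=\sup_{\alpha\in\RR^M}\big(-\alpha\cdot q-e(\alpha)\big).
$$
If $q=-\nabla e(\alpha)$ for some $\alpha$ at which $e$ is differentiable, then $\liminf_n\frac1n\log\PP(Q_n/n\in O)\ge-I(q)$ for every open set $O\ni q$.
\end{theo}

\begin{theo}[Limit Theorems]\label{thm:limits}
Let $\rho$ and $\pi$ be arbitrary.
\begin{enumerate}[(i)]
\item In the cases (ii) and (iii) of Theorem~\ref{thm:relax}, $e$ is analytic near $0$. With $\bar q=R_+(J)=-\nabla e(0)$, the vector $(Q_n-n\bar q)/\sqrt n$ converges in law to a centered Gaussian with covariance $C_{jk}=\partial_j\partial_ke(0)$.
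\item Under {\rm(IDLE)}, $e$ is real analytic in $(\alpha,\beta)\in\RR^M\times\RR^M$, and for every Borel set $O\subset\RR^M$,
$$
-\inf_{\mathring O}I\le\liminf_{n\to\infty}\frac1n\log\PP\Big(\frac{Q_n}n\in O\Big)\le\limsup_{n\to\infty}\frac1n\log\PP\Big(\frac{Q_n}n\in O\Big)\le-\inf_{\overline O}I.
$$
\end{enumerate}
\end{theo}

\subsection{The Fluctuation Theorem}

Reversing time also reverses the motion of $\cS$, so it has to be combined with a reflection.

\begin{hypo}[{\bf TRI}]
$P$ is reversible with respect to a faithful probability. Moreover, there are anti-unitary maps on $\cH_\cS$ and $\cH_\cE$ with the following property. Applying them to all tensor factors and reflecting the chain by $x\mapsto m_0+1-x$ fixes each $V_\omega$, and sends $f_{j,x}$ and $g_{j,x}$ to the terms of $H_j$ on the reflected site and bond.
\end{hypo}

\begin{theo}[Fluctuation Theorem]\label{thm:FT}
Under {\rm(TRI)}, for all $\alpha,q\in\RR^M$,
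$$
e(\beta-\alpha)=e(\alpha),\qquad I(-q)=I(q)+\beta\cdot q.
$$
\end{theo}

Under (IDLE) and (TRI), the contraction principle shows that the entropy production rate $\beta\cdot Q_n/n$ satisfies a full large deviation principle, with a rate function such that $\bar I(-s)=\bar I(s)+s$.

\subsection{Entropy Production and Linear Response}

Part (i) below is the counterpart of \cite[Proposition~4.1]{BJP22}. Part (ii) follows Gallavotti's argument \cite{Gal96}.

\begin{prop}\label{prop:ep}
Assume {\rm(IDLE)} and that all entries of $P$ are positive.
\begin{enumerate}[(i)]
\item One has $\beta\cdot\bar q\ge0$, with equality iff there is a density matrix $\rho_\ast$ such that $\rho_\ast\otimes\varphi$ is invariant under every $\gamma_\omega$.
\item Suppose that equality holds at $\beta=\bar\beta\mathbf 1$, where $\bar\beta>0$ and $\mathbf 1=(1,\ldots,1)$, and assume {\rm(TRI)}. Then, at this point,
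$$
\partial_{\beta_k}\bar q_j=\tfrac12C_{jk}=\partial_{\beta_j}\bar q_k.
$$
\end{enumerate}
\end{prop}

\section{Proofs}\label{sec:proofs}

\subsection{The Banach Space}

Let $\cA_-$ be the algebra of the sites $x\le0$. Let $\cA_+$ be that of the sites $x\ge1$, and $\cO_+=\cB(\cH_\cS)\otimes\cA_+$. For $l,r\ge0$, denote by $\sE_l$ the normalized partial trace over the sites $x\le-l$, and by $\sF_r$ the one over the sites $x>r$. We view them as commuting projections on $\cO$. Thus $\sE_l$ keeps $l$ sites on the left and $\sF_r$ keeps $r$ sites on the right, and
\begin{equation}\label{eq:shift}
\sE_{l+1}\sigma^{-1}=\sigma^{-1}\sE_l,\qquad\sF_r\sigma^{-1}=\sigma^{-1}\sF_{r+1}.
\end{equation}
For $y\in\cO$ we set
$$
|y|=\inf\left\{\max(\|\sE_0p\|,\|\sE_0q\|)\ \middle|\ p,q\in\cO,\ \begin{pmatrix}p&y\\y^\ast&q\end{pmatrix}\ge0\right\}.
$$
This is a form of Haagerup's decomposable norm \cite{Haa85}. It is a trace norm on the left and an operator norm on the right. We use the same symbol for a norm and for the operator norm that it induces.

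\begin{lemm}\label{lem:norm}
$|\cdot|$ is a norm on $\cO$ with the following properties.
\begin{enumerate}[(i)]
\item $\|\sE_0y\|\le|y|\le\|y\|$, and $|y|=\|\sE_0y\|$ if $y\ge0$.
\item Every $y$ can be written as $\sum_{k=0}^3\ii^ky_k$ with $y_k\ge0$ and $|y_k|\le2|y|$.
\item If $A\in\cA_-$ or $A\in\cO_+$, then $|Ay|,|yA|\le\|A\||y|$. The maps $\sE_l$ and $\sF_r$ are contractions.
\item There is $C$ such that $\|\sE_ly\|\le C^l|y|$, and $|Ay|,|yA|\le C^l\|A\||y|$ for $A\in\Ran\sE_l$. The maps $\sigma^{\pm1}$ are bounded.
\end{enumerate}
\end{lemm}

\begin{proof}
It is clear that $|\cdot|$ is a seminorm and that $|y^\ast|=|y|$. For (i), apply the completely positive map $\sE_0$ to the matrix, and use the choices $p=q=\|y\|$ and, if $y\ge0$, $p=q=y$.

For (iii), let $\|A\|\le1$ and replace $(p,y,q)$ by $(ApA^\ast,Ay,q)$. If $A\in\cO_+$, then $\sE_0(ApA^\ast)=A(\sE_0p)A^\ast$. If $A\in\cA_-$, then $\sE_0p-\sE_0(ApA^\ast)=\sE_0(BpB)\ge0$ with $B=(1-A^\ast A)^{1/2}$. The partial traces are limits of averages of conjugations by unitaries of $\cA_\pm$.

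The first two claims of (iv) follow from (i) and (iii) by expanding in matrix units of the $l$ left sites. They show that $|\cdot|$ is a norm. The shifts are bounded because, for $p\ge0$, $\|\sE_0\sigma^{-1}p\|\le\|\sE_0p\|$ and $\|\sE_0\sigma p\|=\|\sE_1p\|\le C\|\sE_0p\|$. For (ii), take $y_k=\frac14(p+q+\ii^{-k}y+\ii^ky^\ast)$ with nearly optimal $p$ and $q$.
\end{proof}

Let $\bH_{\le m}$ and $\bH_{>m}$ be the restrictions of $\bH$ to the two sides of the bond $\{m,m+1\}$, and let $H^{\rm c}=H-g$ be the Hamiltonian cut at the bond $\{0,1\}$. The map $\su(y)=\e^{-\ii\tau H^{\rm c}}y\,\e^{\ii\tau H^{\rm c}}$ is the product of two commuting automorphisms $\su_-$ and $\su_+$, one for each half chain. Both are isometries for $|\cdot|$. For $k\in\ZZ$ set
$$
\varepsilon_n(k)=\sum_{i\ge\max(k,0)}\frac{(2n\tau\|g\|)^i}{i!}.
$$
Exchanging the order of summation gives
\begin{equation}\label{eq:kappa}
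\sum_{k\in\ZZ}\e^{k-n}\varepsilon_n(k)\le2\kappa^n,\qquad\kappa=\e^{v\tau-1}<1.
\end{equation}

\begin{lemm}\label{lem:LR}
For $n\ge1$, $l,r'\ge1$ and $l',r\ge0$,
$$
|\sE_{l'}\su_-^{\pm n}(1-\sE_{l-1})|\le2\varepsilon_n(l-l'),\qquad
|(1-\sF_{r'-1})\su_+^{\pm n}\sF_r|\le2\varepsilon_n(r'-r).
$$
\end{lemm}

\begin{proof}
We may assume $l>l'$, $r'>r$ and positive times. Let $\su_m^t$ be the evolution of the right half chain for a time $t$, with all bonds $\{x,x+1\}$, $x\ge m$, removed. If $g'$ is the term on the bond $\{m-1,m\}$, then
$$
\su_m^t-\su_{m-1}^t=-\ii\int_0^t\su_m^{t-s}[g',\su_{m-1}^s(\,\cdot\,)]\,\dd s.
$$
For $m-2\ge r$, the range of $\su_{m-2}^s\sF_r$ commutes with $g'$. By Lemma~\ref{lem:norm}~(iii), the function $d_m(t)=|(\su_m^t-\su_{m-1}^t)\sF_r|$ therefore satisfies $d_m(t)\le2\|g\|\int_0^td_{m-1}(s)\dd s$. Also $d_{r+1}(t)\le2\|g\|t$. Hence $d_{r+i}(t)\le(2\|g\|t)^i/i!$. Since $(1-\sF_{r'-1})\su^t_{r'-1}\sF_r=0$, summing over $m\ge r'$ gives the second bound. The same estimate in the operator norm yields \eqref{eq:LR} with $\mu=1$ and $v=2\e\|g\|$.

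For the first bound, number the left sites by their distance to the cut and define $\su_m^t$ in the same way. Write the integrand of Duhamel's formula as $\su_{m-1}^s[g',\su_m^{t-s}(\,\cdot\,)]$. For $m-2\ge l'$ one has $\sE_{l'}\su_{m-2}^s[g',\,\cdot\,]=0$, because the partial trace of this commutator vanishes. The same recursion thus bounds $|\sE_{l'}(\su_m^t-\su_{m-1}^t)|$, and $\sE_{l'}\su_{l-1}^t(1-\sE_{l-1})=0$.
\end{proof}

For $L\ge0$ we decompose the identity with the projections
$$
\Delta^L_L=\sE_L,\quad\Delta^L_l=\sE_l-\sE_{l-1}\quad(l>L),\qquad
\nabla^L_L=\sF_L,\quad\nabla^L_r=\sF_r-\sF_{r-1}\quad(r>L),
$$
and define
$$
\|y\|_L=\sum_{l,r\ge L}\e^{r-l}\,|\Delta^L_l\nabla^L_ry|,\qquad
\|y\|_L^-=\sum_{l\ge L}\e^{L-l}\,|\Delta^L_ly|\le4|y|.
$$
The norms $\|\cdot\|_L$ and $\|\cdot\|_0$ are equivalent, with constants at most $C^{L+1}$. The same holds for $\|\cdot\|_L^-$ and $\|\cdot\|_0^-$.

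Let $\cY$ be the completion of the local elements for $\|\cdot\|_0$. It is an $\ell^1$-sum of finite dimensional blocks, and contains $\cF$ densely and continuously. Each $\sE_l$ extends to a bounded map $\cY\to\cO$, and these maps separate the points of $\cY$.

\begin{lemm}\label{lem:bounded}
For each of the norms $|\cdot|$, $\|\cdot\|_0$ and $\|\cdot\|_0^-$, the maps $\sigma^{\pm1}$ and $\su^{\pm1}$ are bounded. Left and right multiplication by $A\in\cF$ have norm at most $CN_b(A)$, for some $C$ and $b$.
\end{lemm}

\begin{proof}
For $\sigma^{\pm1}$ use \eqref{eq:shift}. By Lemma~\ref{lem:LR}, the block of $\su^{\pm1}$ from $(l,r)$ to $(l',r')$ has norm at most $C\varepsilon_1(l-l')\varepsilon_1(r'-r)$, and \eqref{eq:kappa} bounds the weighted column sums. For $\|\cdot\|_0^-$ omit the index $r$. If $A$ is supported in $]-L,L]$, multiplication by $A$ commutes with all the $\Delta^L_l$ and $\nabla^L_r$. Lemma~\ref{lem:norm}~(iv) and the equivalence of norms bound its norm by $C^{L+1}\|A\|$.
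\end{proof}

A state $\psi$ of $\cA_-$ defines a vector $y_\psi\in\cY$: $\sE_ly_\psi$ is the density of $\psi$ on $l$ sites with respect to the normalized trace, so that $|\sE_ly_\psi|=1$. A state $\psi$ of $\cA_+$ defines the functional $\ell_\psi=(\tr\otimes\psi)\circ\sE_0$ on $\cY$. Because of the exponential weights, the maps $\psi\mapsto y_\psi$ and $\psi\mapsto\ell_\psi$ are continuous from the weak-$\ast$ topology to the norm topology.

\subsection{The Transfer Operator}

For $\alpha\in\CC^M$ define, in finite volume,
$$
D_m=\e^{-\alpha\cdot\bH_{\le m}/2+(\beta-\alpha)\cdot\bH_{>m}/2},\qquad\tilde D_m=D_m\e^{\alpha\cdot\bH/2}.
$$
With $\bH^{\rm c}=\bH_{\le0}+\bH_{>0}$, set
\begin{align*}
k_\omega&=(D_1D_0^{-1})\,D_0\big[\e^{-\ii\tau(H+V_\omega)}\e^{\ii\tau H^{\rm c}}\big]D_0^{-1},\\
\kin&=\tilde D_0\,\e^{-\beta\cdot\bH/2}\e^{\beta\cdot\bH_{\le0}/2}
=\e^{-\beta\cdot\bH_{\le0}/2}\big[\e^{(\beta-\alpha)\cdot\bH^{\rm c}/2}\e^{-(\beta-\alpha)\cdot\bH/2}\big]\e^{\beta\cdot\bH_{\le0}/2},\\
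\kout&=\e^{\beta\cdot\bH_{>0}/2}\tilde D_0^{-1}
=\e^{\beta\cdot\bH_{>0}/2}\big[\e^{-\alpha\cdot\bH/2}\e^{\alpha\cdot\bH^{\rm c}/2}\big]\e^{-\beta\cdot\bH_{>0}/2}.
\end{align*}
The brackets and $D_1D_0^{-1}$ have the form $\e^{K+B}\e^{-K}$. By (A1), the three expressions converge to invertible elements of $\cF$, which are analytic in $\alpha$, $\beta$ and $V_\omega$. Conjugation by $\tilde D_0$ converges to an automorphism of $\cF$. For $B,B'\in\cF$ we write
$$
B\star y\star B'=\big(\tilde D_0B\tilde D_0^{-1}\big)\,y\,\big((\tilde D_0^\sharp)^{-1}B'\tilde D_0^\sharp\big).
$$
Finally, define
$$
T_\omega y=\sigma^{-1}\big(k_\omega\,\su(y)\,k_\omega^\sharp\big),\qquad
\yin=\kin\,y_{\varphi_-}\kin^\sharp,\qquad
\lout(y)=\ell_{\varphi_+}(\kout\,y\,\kout^\sharp).
$$
Each $T_\omega$ is bounded, with bounded inverse, for the three norms of Lemma~\ref{lem:bounded}. The transfer operator acts on $\cY^\Omega$ by the Feynman--Kac formula of \cite{BJP22},
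$$
(\TT y)(\omega)=\sum_{\nu\in\Omega}P_{\nu\omega}T_\nu y(\nu).
$$
All norms are extended to families indexed by $\Omega$ by summation.

\begin{lemm}\label{lem:rep}
There are constants $c_n>0$, depending only on $\bH$ and $\beta$, such that for $n\ge0$, $\alpha\in\CC^M$, $\omega_1,\ldots,\omega_n\in\Omega$ and $A,B,B'\in\cF$,
\begin{equation}\label{eq:rep}
(\tr\otimes\varphi)\big(B'G_n^\sharp\gamma^n(A)G_nB\big)=c_n\,\lout\big(A\star T_{\omega_n}\cdots T_{\omega_1}(B\star\yin\star B')\big).
\end{equation}
\end{lemm}

\begin{proof}
By continuity we may take $A$, $B$ and $B'$ local. Work in a large interval $\Lambda$. Put
$$
w_m=\e^{-\alpha\cdot\bH/2}\e^{-\ii\tau(H+\sigma^{m-1}(V_{\omega_m}))}\e^{\alpha\cdot\bH/2},\qquad
Y_0=B\e^{-\beta\cdot\bH}B',\qquad Y_m=w_mY_{m-1}w_m^\sharp.
$$
The left-hand side of \eqref{eq:rep} is the limit of $\tr(\sigma^n(A)Y_n)/\tr\e^{-\beta\cdot\bH}$, the second trace being over the reservoirs only. Let $y_m=\sigma^{-m}(\tilde D_mY_m\tilde D_m^\sharp)$. The operator $D_{m-1}$ commutes with the Hamiltonian cut at the bond $\{m-1,m\}$. The definitions thus give the following identities, each in the appropriate translate of $\Lambda$:
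\begin{gather*}
y_0=B\star\big(\kin\e^{-\beta\cdot\bH_{\le0}}\kin^\sharp\big)\star B',\qquad y_m=T_{\omega_m}y_{m-1},\\
\tr(\sigma^n(A)Y_n)=\tr\big(\e^{-\beta\cdot\bH_{>0}}\kout(A\star y_n)\kout^\sharp\big).
\end{gather*}
This is the finite volume version of \eqref{eq:rep}, with the constant
$$
(\dim\cH_\cE)^n\,\frac{\tr\e^{-\beta\cdot\bH_{\le0}}\;\tr\e^{-\beta\cdot\bH_{>n}}}{\tr\e^{-\beta\cdot\bH}},
$$
each trace being over the sites concerned. For fixed $n$, this constant is bounded above and below uniformly in $\Lambda$. Let $c_n$ be a limit point.

Extend the finite volume Gibbs states of the half chains by the trace outside $\Lambda$. By (A2), the associated vectors and functionals converge in norm. The multiplication operators converge in norm by (A1) and Lemma~\ref{lem:bounded}. The finite volume versions of $\su$ obey Lemma~\ref{lem:LR} and converge on local elements, hence strongly on $\cY$. We can therefore pass to the limit.
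\end{proof}

\subsection{Quasi-Compactness}

\begin{prop}\label{prop:qc}
For all $\alpha,\beta\in\RR^M$, all $P$ and all couplings, $\spr(\TT)>0$ and
$$
\spr_{\rm ess}(\TT)\le\kappa\spr(\TT).
$$
\end{prop}

\begin{proof}
For real $\alpha$, $\TT$ preserves positivity in $\cO^\Omega$. Let $\lambda=\lim_n|\TT^n|^{1/n}$ be its growth rate in the unweighted norm. This norm is monotone on positive elements and the $T_\omega^{-1}$ are bounded. Hence $|\TT y|\ge c|y|$ for $y\ge0$, and $\lambda>0$. We show that $\spr_{\rm ess}(\TT)\le\kappa\lambda$ and $\lambda\le\spr(\TT)$. The constant $C$ will depend on neither $n$ nor $L$.

\medskip\noindent{\sl Step 1. Localization.} Fix $n\ge1$. Moving the cut by one site is a local change of the Hamiltonian, so $\su\sigma^{-1}=\sigma^{-1}\Ad(w)\su$ for a unitary $w\in\cF$. It follows that $\TT^n=\sigma^{-n}\mathbb K\su^n$, where the entries of the $\Omega\times\Omega$ matrix $\mathbb K$ are finite sums of two-sided multiplications by elements of $\cF$. As $\su$ is an isometry, $|\sigma^{-n}\mathbb K|=|\TT^n|$.

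For $L>n$, apply $\sE_{L-n}\sF_{L-n}$ to each of these finitely many elements of $\cF$. Let $\mathbb M$ be the resulting approximation of $\sigma^{-n}\mathbb K$. By Lemma~\ref{lem:bounded}, $\TT^n-\mathbb M\su^n$ tends to zero faster than any exponential in $L$, for the norms $|\cdot|$, $\|\cdot\|_0$ and $\|\cdot\|_0^-$. The equivalence constants grow only exponentially, so it also tends to zero for $\|\cdot\|_L$ and $\|\cdot\|_L^-$. We choose $L$ so that all these errors are at most $\kappa^n|\TT^n|$. In particular $|\mathbb M|\le2|\TT^n|$.

\medskip\noindent{\sl Step 2. Block estimates.} By \eqref{eq:shift}, $\sE_l\mathbb M=\mathbb M\sE_{l-n}$ and $\sF_r\mathbb M=\mathbb M\sF_{r+n}$ for $l,r\ge L$. We also have
$$
\Delta^L_{l'}=\Delta^L_{l'}\sE_{l'},\qquad\nabla^L_r=\sF_r\nabla^L_r,
$$
and, for $l,r'>L$,
$$
\Delta^L_l=(1-\sE_{l-1})\Delta^L_l,\qquad\nabla^L_{r'}=\nabla^L_{r'}(1-\sF_{r'-1}).
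$$
Maps acting on the left half commute with maps acting on the right half. Hence Lemma~\ref{lem:LR} gives
$$
|\Delta^L_{l'}\nabla^L_{r'}\,\mathbb M\su^n\,\Delta^L_l\nabla^L_r|\le C|\TT^n|\,a(l,l')\,b(r,r'),
$$
where
$$
a(l,l')=\begin{cases}\varepsilon_n(l+n-l')&\text{if }l>L,\\1&\text{if }l=L,\end{cases}\qquad
b(r,r')=\begin{cases}\varepsilon_n(r'+n-r)&\text{if }r'>L,\\1&\text{if }r'=L.\end{cases}
$$
By \eqref{eq:kappa}, the weighted column sums satisfy
$$
\sum_{l'\ge L}\e^{l-l'}a(l,l')\le\begin{cases}2\kappa^n&\text{if }l>L,\\2&\text{if }l=L,\end{cases}\qquad
\sum_{r'\ge L}\e^{r'-r}b(r,r')\le\e^{L-r}+2\kappa^n.
$$
Their product is at most $6\kappa^n$ unless $l=L$ and $r<L+n$. The exceptional blocks lie in the range of the finite rank projection $\sE_L\sF_{L+n}$. Together with Step 1, this proves the first of the two bounds
\begin{equation}\label{eq:LY}
\|\TT^n(1-\sE_L\sF_{L+n})\|_L\le C\kappa^n|\TT^n|,\qquad
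\|\TT^n(1-\sE_L)\|_L^-\le C\kappa^n|\TT^n|.
\end{equation}
The second follows in the same way, without the decomposition in $r$. The essential spectral radius does not depend on the choice of an equivalent norm. Thus $\spr_{\rm ess}(\TT)^n\le C\kappa^n|\TT^n|$ for every $n$, and $\spr_{\rm ess}(\TT)\le\kappa\lambda$.

\medskip\noindent{\sl Step 3. The growth rate is attained on the identity.} Let $\mathbb I\in\cO^\Omega$ be the family whose entries are all equal to the unit of $\cO$, and set $\lambda_1=\limsup_m|\TT^m\mathbb I|^{1/m}$. Since $|y|=\|\sE_0y\|\le\|y\|_0$ for $y\ge0$, we have $\lambda_1\le\spr(\TT)$.

Choose $n$ such that $s=C\kappa^n|\TT^n|<\lambda^n$, and $L$ as above. With $\mathbb S=\TT^n(1-\sE_L)$,
$$
\TT^{nk}=\mathbb S^k+\sum_{i=0}^{k-1}\TT^{n(k-i)}\sE_L\mathbb S^i.
$$
By \eqref{eq:LY} and Lemma~\ref{lem:norm}~(iv), $\|\sE_L\mathbb S^iy\|\le4C^Ls^i|y|$. By positivity, $|\TT^mz|\le4\|z\|\,|\TT^m\mathbb I|$ for all $z\in\cO^\Omega$. For $y\ge0$ we obtain
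$$
|\TT^{nk}y|=\|\sE_0\TT^{nk}y\|\le16\,C^L|y|\Big(s^k+\sum_{i=0}^{k-1}s^i\,|\TT^{n(k-i)}\mathbb I|\Big).
$$
By Lemma~\ref{lem:norm}~(ii), this bounds $|\TT^{nk}|$. Letting $k\to\infty$ gives $\lambda^n\le\max(s,\lambda_1^n)$. As $s<\lambda^n$, we conclude that $\lambda\le\lambda_1\le\spr(\TT)$.
\end{proof}

\subsection{Positivity}

In this subsection $\alpha$ is real. Let $\cC\subset\cY$ be the closure of the non-negative local elements. Equivalently, $y\in\cC$ iff all the $\sE_l\sF_ry$ are non-negative. This cone is pointed and spans a dense subspace. It is preserved by $T_\omega^{\pm1}$. We order $\cY^\Omega$ by $\cC^\Omega$.

A positive functional is called {\sl faithful} if it is strictly positive on all non-zero positive vectors. A positive vector is called faithful if all non-zero continuous positive functionals are strictly positive on it.

\begin{lemm}\label{lem:faithful}
The functional $\lout$ is faithful, and so is the vector $\rho\,\yin$ for $\rho>0$. As $A,B,B'$ range over $\cF$, the vectors $B\star\yin\star B'$ span a dense subspace of $\cY$, and the functionals $\lout(A\star\,\cdot\,)$ separate its points.
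\end{lemm}

\begin{proof}
Since $\kin$, $\kout$ and $\rho^{1/2}$ are invertible in $\cF$, it suffices to treat $y_{\varphi_-}$ and $\ell_{\varphi_+}$, with ordinary products.

If $y\in\cC$ and $\ell_{\varphi_+}(y)=0$, then $\sE_0y=0$ by (A2). All the $\sE_l\sF_ry\ge0$ then have trace zero, so $y=0$.

Let $\ell\ne0$ be a positive functional. Then $\ell(1)>0$, because a multiple of $1$ dominates any non-negative local element. The map $\psi\mapsto\ell(y_\psi)$ is affine, non-negative and weak-$\ast$ continuous on the states of $\cA_-$. It therefore equals $\psi(A)$ for some $A\ge0$ in $\cA_-$. Taking for $\psi$ the trace shows that $A\ne0$. Hence $\ell(y_{\varphi_-})=\varphi_-(A)>0$.

Averaging $wy_{\varphi_-}w^\ast$ over the unitaries $w$ of the first $l$ left sites gives a vector $y_\psi$, with $\psi$ tracial on these sites. As $l\to\infty$ it tends to $1$. The closed span of the $By_{\varphi_-}B'$ thus contains all local elements.

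Finally, suppose that $\ell_{\varphi_+}(A_+A_-y)=0$ for all local $A_-\in\cA_-$ and $A_+\in\cO_+$. The faithfulness of $\varphi_+$ gives $\sE_0(A_-y)=0$. Hence $\sE_ly=0$ for all $l$.
\end{proof}

Let $T$ be a positive operator with $\lambda=\spr(T)>\spr_{\rm ess}(T)$. Let $\lambda\zeta$ run over its finitely many eigenvalues of modulus $\lambda$, with spectral projections $\Pi_\zeta$, and set $\Pi=\sum_\zeta\Pi_\zeta$. Let $p+1$ be the size of the largest Jordan block among them. Then
\begin{equation}\label{eq:jordan}
n^{-p}\lambda^{-n}T^n=\sum_\zeta\frac{\zeta^{n-p}}{p!\,\lambda^p}(T-\lambda\zeta)^p\Pi_\zeta+o(1).
\end{equation}
This sequence is relatively compact, and its limit points $\mathsf N$ are non-zero positive operators. If $p\ge1$, they satisfy $\mathsf NT^n\mathsf N=0$ for all $n\ge0$. If $p=0$, then $\Pi$ and $\lambda(T|_{\Ran\Pi})^{-1}\Pi$ are limit points, by the recurrence of $(\zeta^n)$.

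\begin{lemm}\label{lem:PF}
\begin{enumerate}[(i)]
\item If $y$ and $\ell$ are faithful, then $n^{-p}\lambda^{-n}\ell(T^ny)$ stays between two positive constants for large $n$.
\item Suppose that for each non-zero $y\ge0$ and each compact set $\mathcal K$ of non-zero positive functionals, there is $n$ such that $\ell(T^ny)>0$ for all $\ell\in\mathcal K$. Then $\Pi$ has rank one, $T\Pi=\lambda\Pi$, and $\ell(\Pi y)>0$ for all non-zero positive $y$ and $\ell$.
\end{enumerate}
\end{lemm}

\begin{proof}
(i) For each limit point $\mathsf N$, the positive functional $\ell\circ\mathsf N$ is non-zero, because $\ell$ is faithful and the cone is total. Hence $\ell(\mathsf Ny)>0$, and compactness gives the claim.

(ii) Apply the hypothesis to $\mathsf Ny$ and $\ell\circ\mathsf N$, with $y$ and $\ell$ faithful. This shows that $p=0$. Hence $\Pi$ is positive, and $T$ is an automorphism of the closed pointed cone of positive vectors in $\Ran\Pi$. This cone spans $\Ran\Pi$.

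If $\Pi$ had rank at least $2$, the cone would have a non-zero boundary point $y$ in its real span. Every $T^ny$ would be a boundary point, and so would be annihilated by a supporting functional of norm one. These functionals, composed with $\Pi$, lie in a compact set of non-zero positive functionals. This contradicts the hypothesis. Thus $\Pi y=\ell_\ast(y)y_\ast$, where $y_\ast$ and $\ell_\ast$ are positive eigenvectors for the eigenvalue $\lambda$. The hypothesis shows that both are faithful.
\end{proof}

Let $T_{\rm fr}$ be the transfer operator of the reservoirs alone, that is, for $\cH_\cS=\CC$, $|\Omega|=1$ and $V=0$.

\begin{lemm}\label{lem:free}
The number $\lambda_{\rm fr}=\spr(T_{\rm fr})$ is a simple eigenvalue, the only one of maximal modulus, with spectral projection $y\mapsto c_0\lout(y)\yin$. Moreover $c_n=c_0\lambda_{\rm fr}^{-n}$. In particular, $\lambda_{\rm fr}$ does not depend on $\alpha$.
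\end{lemm}

\begin{proof}
Here $G_n=1$, so \eqref{eq:rep} gives $c_n\lout(T_{\rm fr}^n\yin)=1$. By Lemma~\ref{lem:PF}~(i), $c_n$ is of exact order $n^{-p}\lambda_{\rm fr}^{-n}$, and $(c_nT_{\rm fr}^n)$ is relatively compact. By \eqref{eq:rep} and \eqref{eq:cluster}, for $y=B\star\yin\star B'$,
$$
\lim_{n\to\infty}c_n\lout(A\star T_{\rm fr}^ny)=\varphi(A)\varphi(B'B)=c_0^2\,\lout(A\star\yin)\,\lout(y).
$$
By Lemma~\ref{lem:faithful}, every limit point of \eqref{eq:jordan} is then a multiple of the rank one projection $y\mapsto c_0\lout(y)\yin$. It is not nilpotent, so $p=0$ and this projection is $\Pi$. Its range contains a positive vector, so the eigenvalue is $\lambda_{\rm fr}$. The formula for $c_n$ follows.
\end{proof}

From now on we divide all the $T_\omega$ and $T_{\rm fr}$ by $\lambda_{\rm fr}$, and multiply $\lout$ by $c_0$. Then \eqref{eq:rep} holds with $c_n=1$. Being a simple eigenvalue, $\lambda_{\rm fr}$ is analytic in $\beta$, so $\TT$ remains analytic in $\alpha$, $\beta$ and $(V_\omega)$.

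The space $\cY$ is the tensor product of $\cB(\cH_\cS)$ with the corresponding space for the reservoirs alone. Define $\iota:\cB(\cH_\cS)\to\cY$ and $\jmath:\cY\to\cB(\cH_\cS)$ by $\iota\rho=\rho\,\yin$ and $\tr(X\jmath y)=\lout(Xy)$. If $V_\omega=H_\cS\in\cB(\cH_\cS)$, then $T_\omega=\Ad(\e^{-\ii\tau H_\cS})\otimes T_{\rm fr}$, and Lemma~\ref{lem:free} gives
\begin{equation}\label{eq:idle}
T_\omega^n=\iota\,\Ad(\e^{-\ii n\tau H_\cS})\,\jmath+O(\delta^n)
\end{equation}
for some $\delta<1$.

\begin{prop}\label{prop:idle}
Under {\rm(IDLE)}, $\TT$ satisfies the hypothesis of Lemma~\ref{lem:PF}~(ii) for all real $\alpha$ and $\beta$.
\end{prop}

\begin{proof}
We first compare Kraus families, as in \cite[Lemma~5.2]{BJP22}. Write $W_\omega=\sum_aw_a\otimes B_a$ with linearly independent $B_a\in\cF\cap\cA$. The elements $B_a'=\e^{-\alpha\cdot\bH/2}B_a\e^{\alpha\cdot\bH/2}$ are linearly independent too. By \eqref{eq:rep},
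$$
\jmath\,T_\omega\,\iota\rho=\sum_{a,b}\varphi(B_b'^\ast B_a')\,w_a\rho w_b^\ast.
$$
The Gram matrix is positive definite, since $\varphi$ is faithful. Hence the maps $\jmath T_\omega\iota$ for different $(\alpha,\beta)$ dominate positive multiples of each other, and for $\alpha=0$ they equal $\cL_\omega$. Set $\bar T=\sum_\omega P_{\circ\omega}P_{\omega\circ}T_\omega$. It follows that some power $(\jmath\bar T\iota)^k$ is positivity improving.

Choose a sequence of integers $m\to\infty$ along which $\e^{-\ii m\tau V_\circ}\to1$. By \eqref{eq:idle},
$$
S_m=T_\circ^m(\bar TT_\circ^m)^k\longrightarrow\iota\,(\jmath\bar T\iota)^k\jmath
$$
in norm. By Lemma~\ref{lem:faithful}, the limit maps non-zero positive vectors to faithful ones. So, for a non-zero $y\in\cC$ and $m$ large, $\ell(S_my)>0$ for all $\ell$ in a given compact set of non-zero positive functionals on $\cY$.

The $(\circ,\circ)$ entry of $\TT^{m+k(m+1)}$ dominates a positive multiple of $S_m$. Since $P$ is primitive, there is $N$ such that all entries of $P^N$ are positive. The $T_\omega$ are automorphisms of $\cC$. Hence the $\circ$-components of $\TT^Ny$ and $\ell\circ\TT^N$ are non-zero for all non-zero positive $y$ and $\ell$ on $\cY^\Omega$. The claim follows with $n=2N+m+k(m+1)$.
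\end{proof}

\subsection{Proofs of Theorems~\ref{thm:relax}, \ref{thm:cgf} and~\ref{thm:limits}}

Set $y_0(\omega)=\pi_\omega\rho\,\yin$ and $\ell_0(y)=\sum_\omega\lout(y(\omega))$. Averaging \eqref{eq:rep} over the Markov chain gives
\begin{equation}\label{eq:FK}
Z_n(\alpha)=\ell_0(\TT^ny_0),\qquad
R_n(A)=\sum_{\omega}\lout\big(A(\omega)\star(\TT^ny_0)(\omega)\big)\Big|_{\alpha=0}.
\end{equation}

\subsubsection{Proof of Theorem~\ref{thm:cgf}}

By Lemma~\ref{lem:faithful}, $y_0$ and $\ell_0$ are faithful. Proposition~\ref{prop:qc} and Lemma~\ref{lem:PF}~(i) show that the limit exists and that
$$
e(\alpha)=\log\spr(\TT).
$$
The upper bound is part of the G\"artner--Ellis theorem \cite[Theorem~2.3.6]{DZ10}. If $e$ is differentiable at $\alpha$, the same upper bound shows that $Q_n/n\to-\nabla e(\alpha)$ in probability under the law tilted by $\e^{-\alpha\cdot Q_n}$. Undoing the tilt gives the lower bound.

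\subsubsection{Proof of Theorem~\ref{thm:relax}}

Let $\alpha=0$. Since $Z_n(0)=1$, Lemma~\ref{lem:PF}~(i) gives $\spr(\TT)=1$ and $p=0$. Together with \eqref{eq:FK}, this proves (i).

By \eqref{eq:rep} with $A=1$ and Lemma~\ref{lem:faithful}, $\ell_0\circ\TT=\ell_0$. Let $\TT'$ be the restriction of $\TT$ to the kernel of $\ell_0$. If
\begin{equation}\label{eq:gap}
\spr(\TT')<1,
\end{equation}
then $\TT^ny=\ell_0(y)y_\ast+O(\delta^n)$ for a fixed vector $y_\ast$, and the MRIS is mixing. Under (IDLE), \eqref{eq:gap} follows from Proposition~\ref{prop:idle}. This proves (ii).

\medskip
For (iii), let $\mathcal N$ be the set of families $V=(V_\omega)$ for which \eqref{eq:gap} fails. For all $V$ we have $\spr(\TT')\le1$ and $\spr_{\rm ess}(\TT')\le\kappa$. Near any given $V$, the spectrum of $\TT'$ outside a suitable circle of radius less than $1$ is thus the spectrum of a finite matrix $\mathsf M(V)$, which is real analytic in $V$. In this neighborhood, $\mathcal N$ is the zero set of $\det(1-\mathsf M(V)\otimes\overline{\mathsf M(V)})$. Since the space of couplings is connected, $\mathcal N$ is either the whole space or a closed null set.

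It remains to find one point outside $\mathcal N$. If all the $V_\omega$ are equal, $\TT$ is the tensor product of the transpose of $P$ with a single operator $T$. We may therefore assume $|\Omega|=1$. We use a weak coupling computation in the spirit of \cite{Dav74}.

Let $B\ne0$ be a self-adjoint observable of the site $1$ with $\varphi(B)=0$. Put
$$
B(t)=\e^{\ii tH}\sigma^{\lfloor t/\tau\rfloor}(B)\e^{-\ii tH},\qquad c(t)=\int_0^\tau\varphi(B(s)B(s+t))\,\dd s.
$$
The function $c$ is continuous and $c(0)>0$. Since $B(t+\tau)=\gamma(B(t))$, it decays exponentially by \eqref{eq:rep} and Lemma~\ref{lem:free}. Hence
$$
\Gamma(E)=\lim_{n\to\infty}\frac1n\,\varphi\left(\Big|\int_0^{n\tau}\e^{\ii Et}B(t)\,\dd t\Big|^2\right)=\int_\RR\e^{\ii Et}c(t)\,\dd t
$$
is non-negative, real analytic and not identically zero.

Choose $H_\cS$ with eigenvalues $E_a$ such that the differences $E_a-E_b$, $a\ne b$, are not zeros of $\Gamma$, and are non-zero and pairwise distinct modulo $2\pi/\tau$. In an eigenbasis, let $X$ be the matrix with entries $1-\delta_{ab}$. Take
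$$
V=H_\cS+\epsilon X\otimes B,\qquad T=T^{(0)}+\epsilon T^{(1)}+\epsilon^2T^{(2)}+O(\epsilon^3).
$$
By \eqref{eq:idle}, the unimodular eigenvalues $\zeta$ of $T^{(0)}$ are those of $\Ad(\e^{-\ii\tau H_\cS})$, and they are semisimple. Let $\Pi_\zeta$ be their spectral projections. By \eqref{eq:rep}, $\jmath T^n\iota$ is the reduced dynamics of $\cS$. In particular $\jmath T^{(1)}\iota=0$, because $\varphi(B)=0$. Second order perturbation theory \cite[Section~II.2]{Kat80} shows that the eigenvalues of $T$ near $\zeta$ are $\zeta(1+\epsilon^2z+o(\epsilon^2))$, where $z$ runs over the eigenvalues on $\Ran\Pi_\zeta$ of
$$
K_\zeta=\zeta^{-1}\Pi_\zeta\big(T^{(2)}+T^{(1)}(\zeta-T^{(0)})^{-1}T^{(1)}\big)\Pi_\zeta
=\lim_{n\to\infty}\frac{\zeta^{-n}}{2n}\,\partial_\epsilon^2\,\Pi_\zeta T^n\Pi_\zeta\Big|_{\epsilon=0}.
$$
Here the inverse is taken on the kernel of $\jmath$.

The last expression is computed from the Dyson expansion of the reduced dynamics. To second order, the probability of a transition $a\to b\neq a$ in $n$ steps is $n\epsilon^2(\Gamma(E_b-E_a)+o(1))$. For $\zeta=1$ the eigenspace consists of the diagonal matrices, and $K_1$ is the generator of the irreducible Markov process with rates $\Gamma(E_b-E_a)$. Its eigenvalue $0$ is simple and the others have negative real parts.

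For $\zeta=\e^{-\ii\tau(E_a-E_b)}$ with $a\ne b$, the eigenspace is one dimensional. Since $X$ has zero diagonal, the only second order contributions come from the survival amplitudes of the levels $a$ and $b$. By unitarity,
$$
\operatorname{Re}K_\zeta=-\frac12\sum_{a'\ne a}\Gamma(E_{a'}-E_a)-\frac12\sum_{b'\ne b}\Gamma(E_{b'}-E_b)<0.
$$
For small $\epsilon\ne0$, $T$ thus has only one unimodular eigenvalue, counted with multiplicity. This is \eqref{eq:gap}.

\subsubsection{Proof of Theorem~\ref{thm:limits}}

(i) In both cases \eqref{eq:gap} holds. By \eqref{eq:FK} and analytic perturbation theory,
$$
Z_n(\alpha)=\lambda(\alpha)^n\big(a(\alpha)+O(\delta^n)\big)
$$
uniformly in a complex neighborhood of $0$, where $\lambda$ and $a$ are analytic and $\lambda(0)=a(0)=1$. For real $\alpha$ one has $e=\log\lambda$. Cauchy's estimate and \eqref{eq:mean} give $\EE[Q_n]=n\bar q+O(1)$, with $\bar q=-\nabla e(0)=R_+(J)$. Taking $\alpha=-\ii t/\sqrt n$ shows that the characteristic function of $(Q_n-n\bar q)/\sqrt n$ converges to $\e^{-t\cdot Ct/2}$.

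(ii) By Proposition~\ref{prop:idle} and Lemma~\ref{lem:PF}~(ii), $\spr(\TT)$ is a simple isolated eigenvalue for all real $\alpha$ and $\beta$, and the only one of maximal modulus. It is therefore real analytic. Moreover, $\e^{-ne(\alpha)}Z_n(\alpha)\to\ell_0(\Pi y_0)>0$ for all $\rho$ and $\pi$. The G\"artner--Ellis theorem gives the large deviation principle.

\subsection{Proof of Theorem~\ref{thm:FT}}

By Theorem~\ref{thm:cgf}, we may take $\rho$ proportional to the identity and $\pi$ reversible. Work in an interval which is symmetric under $x\mapsto n+m_0-x$. There, up to a factor independent of $\alpha$,
$$
Z_n(\alpha)=\EE\tr\big(\e^{-\alpha\cdot\bH}\,U\,\e^{-(\beta-\alpha)\cdot\bH}\,U^\ast\big),
$$
where $U$ is the propagator of the total Hamiltonian over $n$ steps. Let $\Theta$ be the anti-unitary map of (TRI), built with this reflection. It commutes with $\bH$ and sends $\sigma^{k-1}(V_\omega)$ to $\sigma^{n-k}(V_\omega)$. Hence $\Theta U\Theta^{-1}=\widehat U^\ast$, where $\widehat U$ is the propagator for the reversed word $\omega_n\cdots\omega_1$. This word has the same law as $\omega_1\cdots\omega_n$. Conjugating by $\Theta$ under the trace, which is real, gives $Z_n(\alpha)=Z_n(\beta-\alpha)$. The symmetry of $e$ follows, and that of $I$ is its Legendre transform.

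\subsection{Proof of Proposition~\ref{prop:ep}}

(i) Let $\psi_0$ be the product of the normalized trace of $\cS$ with $\varphi$. Let $\Ent\ge0$ denote Araki's relative entropy. It is convex and weak-$\ast$ lower semicontinuous, and $\Ent(\psi|\psi_0)<\infty$ implies that $\psi$ is normal with respect to $\psi_0$. We also use Donald's identity (see \cite{OP93}): for a convex combination $\bar\psi=\sum_ip_i\psi_i'$,
$$
\sum_ip_i\Ent(\psi_i'|\psi_0)=\Ent(\bar\psi|\psi_0)+\sum_ip_i\Ent(\psi_i'|\bar\psi).
$$
Since $\psi_0\circ\gamma=\psi_0$ and $W_\omega$ is analytic for the modular group of $\psi_0$, the entropy balance formula of \cite{JP03} reads
\begin{equation}\label{eq:balance}
\Ent(\psi\circ\gamma_\omega|\psi_0)=\Ent(\psi|\psi_0)+\psi(\beta\cdot J(\omega)).
\end{equation}
Start from $\psi_0$, with $\pi$ stationary. By \eqref{eq:balance} and \eqref{eq:mean},
$$
0\le\EE\big[\Ent(\psi_0\circ\gamma_{\omega_1}\cdots\gamma_{\omega_n}|\psi_0)\big]=\EE[\beta\cdot Q_n]=n\,\beta\cdot\bar q+O(1),
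$$
so $\beta\cdot\bar q\ge0$.

Suppose that $\beta\cdot\bar q=0$, and write $R_+(A)=\sum_\omega\pi_\omega\psi_\omega(A(\omega))$ with states $\psi_\omega$. By convexity and lower semicontinuity, $\Ent(\psi_\omega|\psi_0)<\infty$. The stationarity of $R_+$ means that $\pi_\omega\psi_\omega=\sum_\nu\pi_\nu P_{\nu\omega}\,\psi_\nu\circ\gamma_\nu$. Donald's identity and \eqref{eq:balance} give
$$
\sum_{\nu,\omega}\pi_\nu P_{\nu\omega}\Ent(\psi_\nu\circ\gamma_\nu|\psi_\omega)=\beta\cdot R_+(J)=0.
$$
Hence all the $\psi_\omega$ coincide with one normal state $\psi$, which is invariant under every $\gamma_\omega$. By \eqref{eq:cluster}, $\gamma^n(A)\to\varphi(A)$ weakly in the GNS representation, for $A\in\cA$. Let $n\to\infty$ in $\psi(X\otimes A)=\psi(\gamma_\circ^n(X\otimes A))$, along a sequence for which $\e^{\ii n\tau V_\circ}\to1$. This shows that $\psi=\rho_\ast\otimes\varphi$. Conversely, if such a state is invariant, start from it. Then \eqref{eq:balance} gives $\EE[\beta\cdot Q_n]=0$.

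\medskip\noindent(ii) The matrix $\rho_\ast$ of Part (i) is fixed by all the $\cL_\omega$, hence positive definite by (IDLE). Each $W_\omega$ preserves $\rho_\ast\otimes\varphi$, and is therefore fixed by the modular group of this state. By analytic continuation,
$$
\e^{-sH}W_\omega\e^{sH}=\rho_\ast^{-s/\bar\beta}W_\omega\rho_\ast^{s/\bar\beta},\qquad s\in\RR.
$$
Replacing $\alpha$ by $\alpha+2s\mathbf 1$ thus conjugates $G_n$ by a matrix independent of $n$. For faithful $\rho$ and any $\beta$, this changes \eqref{eq:Zn} by a bounded factor. Hence $e(\alpha+s\mathbf 1)=e(\alpha)$ for all $\beta$.

Let $F(\xi,\alpha)$ be the value of $e(\alpha)$ at $\beta=\bar\beta\mathbf 1+\xi$. It is analytic, and Theorem~\ref{thm:FT} now gives $F(\xi,\alpha)=F(\xi,\xi-\alpha)$. Applying $\partial_{\xi_k}\partial_{\alpha_j}$ at the origin yields
$$
2\,\partial_{\xi_k}\partial_{\alpha_j}F=-\partial_{\alpha_k}\partial_{\alpha_j}F=-C_{jk}.
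$$
Since $\bar q_j=-\partial_{\alpha_j}F(\xi,0)$, this is the claim.

\end{document}
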